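\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\var}{\operatorname{Var}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Capacity of the range in dimension 5]{A short proof of the central limit theorem for the capacity of the range in dimension $5$}
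\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schapira's variance asymptotics and central limit theorem for the capacity of the range of a symmetric random walk on $\Z^5$. It needs a finite second moment instead of a fifth, and it identifies the limiting variance. We show that, up to an error of variance $\OO(n)$, the capacity is a constant multiple of the sum of the Green's function over pairs of points of the path. The variance of this sum is then obtained from an orthogonal decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk on $\Z^d$ with independent and identically distributed steps, and let $\RR_n:=\{S_0,\dots,S_n\}$ be its range. The number of points of $\RR_n$ obeys a law of large numbers \cite{DE51} and a central limit theorem \cite{JO68,JP71,LG86}. Dimension three is critical for the fluctuations: there Jain and Pruitt \cite{JP71} found a Gaussian limit on the scale $\sqrt{n\log n}$.

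This paper is about the capacity of the range. For a transient walk and a finite set $A\subset\Z^d$,
\[
\cp(A):=\sum_{x\in A}\bP_x[H_A^+=\infty],\qquad\text{where}\quad H_A^+:=\inf\{n\ge1: S_n\in A\}.
\]
Jain and Orey \cite{JO68} showed that $\cp(\RR_n)/n$ converges almost surely to a constant $\gamma_d$, which is positive when $d\ge5$. Limit laws for the simple random walk were obtained by Chang \cite{Ch17} for $d=3$, and by Asselah, Schapira and Sousi \cite{ASS18,ASS19} for $d\ge6$ and $d=4$. The critical dimension is now five, and it was settled by Schapira \cite{Sch20}. His variance asymptotics underlie the law of the iterated logarithm in \cite{DO24} and the Gaussian moderate deviations in \cite{AP25}, and we are not aware of a second proof of them.

Throughout, $d\ge5$ and the law of $X_1$ is symmetric and irreducible, with $\E|X_1|^2<\infty$ and covariance matrix $\Gamma$. The walk may be bipartite. We prove the following two theorems.

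\begin{theoremA}
Let $d=5$. As $n\to\infty$,
\[
\var(\cp(\RR_n))\sim\sigma^2\,n\log n,\qquad\text{with}\quad \sigma^2=\frac{\gamma_5^4}{12\pi^4\det\Gamma}>0.
\]
\end{theoremA}

\begin{theoremB}
Let $d=5$. As $n\to\infty$, the law of $(\cp(\RR_n)-\gamma_5n)/(\sigma\sqrt{n\log n})$ converges to $\mathcal N(0,1)$.
\end{theoremB}

These are Theorems A and B of \cite{Sch20}, where a finite fifth moment is assumed and $\sigma$ is not evaluated. The proof given there writes the capacity as a sum of escape probabilities and finds the leading order of their covariances. This requires sharp intersection estimates for two walks, a long list of error bounds, and separate positivity arguments for four constants.

We avoid these covariances altogether. With $G$ the Green's function, we show that
\begin{equation}\label{eq.idea}
\var\Big(\cp(\RR_n)+2\gamma_5^2\sum_{0\le i<j\le n}G(S_j-S_i)\Big)=\OO(n).
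\end{equation}
Cutting the path in two produces a cross term of order $\sqrt n$ in the capacity, and another one in the double sum. The two cancel up to $\OO(n^{0.49})$, and any such gain of a power gives \eqref{eq.idea}. Since the exponent is unimportant, crude estimates suffice. Next, the variance of the double sum is a sum of nonnegative terms, each given by an explicit Fourier integral, so no cancellation has to be tracked and $\sigma>0$ is automatic. Neither a local limit theorem nor the spatial decay of $G$ is used.

Several ingredients come from earlier work. The dyadic decomposition, and the idea of comparing the range with a double sum along the path, are due to Le Gall \cite{LG86}. They were adapted to the capacity in \cite{ASS18,ASS19}. In particular, Lemma \ref{lem.cross} is a variant of \cite[Proposition 1.6]{ASS19}, Lemma \ref{lem.Q} is a version of \cite[Lemma 3.2]{ASS18}, and Theorem B is deduced from Theorem A by the block argument of \cite{ASS18,Sch20}. Escape probabilities in the cross term are replaced by a constant in \cite{ASS19} for $d=4$, and Adhikari and Park \cite{AP25} relate the cross term for $d=5$ to a Brownian Riesz potential at the level of moderate deviations. Our orthogonal decomposition is a regrouping of that of Hoeffding and Efron--Stein \cite{Hoe48,ES81}. The counterpart of the double sum in dimension three is the self-intersection local time, for which see Chen \cite{Chen08}. What we add is the bound \eqref{eq.idea} and the computation of the variance through it.

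The third theorem of \cite{Sch20} plays no role in our proof, but it follows quickly from the same estimates. Put $\JJ(x):=(x\cdot\Gamma^{-1}x/d)^{1/2}$, and let $\RR_\infty$ and $\widetilde\RR_\infty$ be the full ranges of two independent copies of the walk.

\begin{theoremC}
Let $d\ge5$ and $\E|X_1|^d<\infty$. There is $c>0$ such that, as $|x|\to\infty$,
\[
\bP[\RR_\infty\cap(x+\widetilde\RR_\infty)\ne\varnothing]\sim\gamma_d\,(G*G)(x)\sim c\,\JJ(x)^{4-d}.
\]
\end{theoremC}

We do not reprove the refinements of Theorem C, or the individual covariance estimates, that serve as tools in \cite{Sch20}.

Section \ref{sec.prelim} collects elementary estimates. Section \ref{sec.scheme} reduces Theorem A to two propositions, which are proved in Sections \ref{sec.comp} and \ref{sec.var}. Theorem B is proved in Section \ref{sec.B} and Theorem C in Section \ref{sec.C}.

\section{Preliminaries}\label{sec.prelim}

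\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on the step distribution, and $f\asymp g$ if also $g\lesssim f$. For a random variable $Z$, we set $\overline Z:=Z-\E Z$ and denote its $L^p$ norm by $\|Z\|_p$. Measures on $\Z^d$ are identified with functions. We put $\langle f,g\rangle:=\sum_xf(x)g(x)$ and $|f|_\infty:=\sup_x|f(x)|$, and we write $Gf$ for the convolution $G*f$, and likewise for other kernels.

The equilibrium measure of a set $A$ is $e_A(x):=\1_A(x)\,\bP_x[H_A^+=\infty]$. Its mass is $\cp(A)$, and if $A\subset B$ then $e_B\le e_A$ on $A$. For a finite interval $I$ of nonnegative integers, with $|I|$ elements, set $\RR(I):=\{S_i:i\in I\}$ and
\[
\ell_I:=\sum_{i\in I}\delta_{S_i},\qquad e_I:=e_{\RR(I)},\qquad \CC(I):=\cp(\RR(I)),\qquad Y(I):=\sum_{i,j\in I,\ i<j}G(S_j-S_i).
\]
Note that $0\le e_I\le\ell_I$. The pair $(\CC(I),Y(I))$ is a function of the steps between the endpoints of $I$. So its law depends only on $|I|$, and disjoint intervals give independent pairs.

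We call $I$ and $J$ \emph{adjacent} if $\min J=\max I+1$. In that case we define the cross terms
\[
\chi(I,J):=\CC(I)+\CC(J)-\CC(I\cup J),\qquad Q(I,J):=Y(I\cup J)-Y(I)-Y(J)=\langle\ell_I,G\ell_J\rangle.
\]

\subsection{Transition kernel and Green's function}
Let $\phi(\theta):=\E\cos(\theta\cdot X_1)$ be the characteristic function of a step. Integrals over $\T:=[-\pi,\pi]^d$ are taken with respect to the normalized Lebesgue measure. By irreducibility, $\Gamma$ is positive definite and $\phi=1$ only on $2\pi\Z^d$. Hence
\begin{equation}\label{eq.phi}
1-\phi(\theta)\sim\tfrac12\,\theta\cdot\Gamma\theta\quad\text{as }\theta\to0,\qquad 1-\phi(\theta)\asymp|\theta|^2\quad\text{on }[-5,5]^d.
\end{equation}
If $|\phi(\theta)|=1$, then $e^{\ii\theta\cdot X_1}$ is almost surely constant, equal to $1$ or $-1$. So $\theta\in\pi\Z^d$, and $|\phi|$ is invariant under translation by $\theta$. Applying \eqref{eq.phi} near each of these points gives, for all $k\ge0$ and $x\in\Z^d$,
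\begin{equation}\label{eq.pk}
p_k(x):=\bP[S_k=x]\le\int_\T|\phi|^k\,d\theta\lesssim(1+k)^{-d/2}.
\end{equation}
For $k\ge0$, define
\[
G_k(x):=\sum_{j\ge k}p_j(x)=\int_\T\frac{e^{\ii\theta\cdot x}\phi(\theta)^k}{1-\phi(\theta)}\,d\theta,\qquad G:=G_0.
\]
The kernel $G$ is symmetric, and it is positive semidefinite since its Fourier transform is positive. By \eqref{eq.pk},
\begin{equation}\label{eq.Gk}
\E\,G(x+S_k)=G_k(x)\lesssim(1+k)^{1-d/2}\le(1+k)^{-3/2}.
\end{equation}
For an integer $m\ge1$, we split $G$ into a local part and a smooth part:
\[
G=g_m+G_{m^2},\qquad g_m:=\sum_{k<m^2}p_k.
\]
The smooth part satisfies
\begin{equation}\label{eq.smooth}
|G_{m^2}|_\infty\lesssim m^{2-d},\qquad |G_{m^2}(x)-G_{m^2}(y)|\lesssim m^{1-d}\,|x-y|.
\end{equation}
The first bound is \eqref{eq.Gk}. For the second, the difference is $\lesssim|x-y|\int_\T|\theta|^{-1}|\phi|^{m^2}d\theta$. In this integral we use $|\phi|\le1$ on $\{|\theta|\le1/m\}$, and \eqref{eq.pk} on the complement.

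Finally, if $A$ is almost surely visited finitely often by the walk started at $x$, then decomposing according to the last visit gives
\begin{equation}\label{eq.last}
\bP_x[\text{the walk visits }A]=Ge_A(x).
\end{equation}
In particular $Ge_A=1$ on $A$ for every finite set $A$.

\subsection{Basic tools}
We begin with an exact formula for the cross term of the capacity.

\begin{lemma}\label{lem.cross}
Let $I,J$ be adjacent. Write $e_{I\cup J}=e_I'+e_J'$, where $e_I'$ is the restriction of $e_{I\cup J}$ to $\RR(I)$. Then $0\le e_I'\le e_I$ and $0\le e_J'\le e_J$. The measures $e_I-e_I'$ and $e_J-e_J'$ have mass at most $Q(I,J)$, and
\[
\chi(I,J)=\langle e_I,Ge_J'\rangle+\langle e_J,Ge_I'\rangle\in[0,2Q(I,J)].
\]
\end{lemma}

\begin{proof}
The measures $e_I'$ and $e_J'$ are carried by $\RR(I)$ and $\RR(J)$ respectively, so the first inequalities follow from the monotonicity of escape probabilities. Both $Ge_{I\cup J}$ and $Ge_I$ equal $1$ on $\RR(I)$. Therefore
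\[
\langle e_I,1\rangle=\langle e_I,G(e_I'+e_J')\rangle=\langle e_I',1\rangle+\langle e_I,Ge_J'\rangle.
\]
Thus $e_I-e_I'$ has mass $\langle e_I,Ge_J'\rangle\le Q(I,J)$. The same holds with $I$ and $J$ exchanged, and the sum of the two masses is $\chi(I,J)$.
\end{proof}

\begin{lemma}\label{lem.Q}
If $I,J$ are adjacent and $|I|,|J|\le n$, then $\|Q(I,J)\|_4\lesssim\sqrt n$.
\end{lemma}

\begin{proof}
Seen from $S_{\max I}$, the two pieces of the path are independent walks. So it suffices to bound $Q:=\sum_{i,j=0}^nG(S_i-\widetilde S_j)$, where $\widetilde S$ is an independent copy of $S$. For a permutation $\tau$ of $\{1,2,3,4\}$, let $\mu_\tau$ be the sum of the laws of $(S_{i_1},\dots,S_{i_4})$ over $0\le i_{\tau(1)}\le\dots\le i_{\tau(4)}\le n$. The kernel $G^{\otimes4}$ is nonnegative, positive semidefinite, and invariant under permutations of the four coordinates. By Cauchy--Schwarz,
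\[
\E Q^4\le\sum_{\tau,\tau'}\langle\mu_\tau,G^{\otimes4}\mu_{\tau'}\rangle\le(4!)^2\langle\mu_{\rm id},G^{\otimes4}\mu_{\rm id}\rangle
=(4!)^2\sum_{\substack{0\le i_1\le\dots\le i_4\le n\\ 0\le j_1\le\dots\le j_4\le n}}\E\prod_{l=1}^4G(S_{i_l}-\widetilde S_{j_l}).
\]
By the Markov property and \eqref{eq.Gk}, the last sum is at most $\big(\sup_x\sum_{i,j=0}^nG_{i+j}(x)\big)^4\lesssim n^2$.
\end{proof}

Next we turn bounds on cross terms into bounds on fluctuations. Given an interval $I$ with $n$ elements, let $\DD_0:=\{I\}$. Obtain $\DD_{s+1}$ from $\DD_s$ by cutting each $K\in\DD_s$ into adjacent intervals $K',K''$ whose sizes differ by at most one. For $s\le\log_2n$, the partition $\DD_s$ consists of $2^s$ intervals of size $\lfloor n2^{-s}\rfloor$ or $\lceil n2^{-s}\rceil$.

\begin{lemma}\label{lem.dyadic}
Let $F=\CC+\lambda Y$ for a constant $\lambda$, and fix $p\in\{2,4\}$ and $\alpha\in(0,\frac12]$. Suppose that $\|F(K')+F(K'')-F(K)\|_p\lesssim|K|^\alpha$ for all intervals $K$ with $|K|\ge 2$. Then, for $|I|=n$ and $0\le r\le\log_2n$,
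\begin{equation}\label{eq.dyadic}
\Big\|\overline{F(I)}-\sum_{K\in\DD_r}\overline{F(K)}\Big\|_p\lesssim\sqrt n\,\sum_{s=0}^{r-1}(n2^{-s})^{\alpha-1/2}.
\end{equation}
Moreover, $\|\overline{F(I)}\|_p\lesssim\sqrt n\log(2n)$ if $\alpha=\frac12$, and $\|\overline{F(I)}\|_p\lesssim\sqrt n$ if $\alpha<\frac12$. The constants may depend on $\lambda$ and $\alpha$.
\end{lemma}

\begin{proof}
Independent centered variables satisfy $\|\sum Z_i\|_p^2\le\sqrt3\sum\|Z_i\|_p^2$ for $p=2,4$, as one sees by expanding the power. Now
\[
F(I)-\sum_{K\in\DD_r}F(K)=\sum_{s=0}^{r-1}\sum_{K\in\DD_s}\big(F(K)-F(K')-F(K'')\big).
\]
For fixed $s$ the terms are independent, so their centered sum has norm $\lesssim2^{s/2}(n2^{-s})^\alpha$. This proves \eqref{eq.dyadic}. For the last assertion take $r=\lfloor\log_2n\rfloor$. The intervals of $\DD_r$ then have at most two elements, so the $F(K)$ are bounded and $\|\sum_{K\in\DD_r}\overline{F(K)}\|_p\lesssim\sqrt n$.
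\end{proof}

From now on we write $\gamma$ for $\gamma_d$.

\begin{lemma}\label{lem.apriori}
One has $0<\gamma\le1$. Furthermore, for $|I|=n$,
\[
0\le\E\,\CC(I)-\gamma n\lesssim\sqrt n,\qquad \|\overline{\CC(I)}\|_4\lesssim\sqrt n\log(2n).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.cross} and \ref{lem.Q}, Lemma \ref{lem.dyadic} applies to $F=\CC$ with $p=4$ and $\alpha=\frac12$. This gives the last bound. The same two lemmas show that $c_n:=\E\,\CC(I)\le n$ is subadditive, with $2c_n-c_{2n}\lesssim\sqrt n$. Hence $\gamma=\lim c_n/n=\inf c_n/n\le 1$, and
\[
0\le\frac{c_n}n-\gamma=\sum_{s\ge0}\frac{2c_{2^sn}-c_{2^{s+1}n}}{2^{s+1}n}\lesssim\frac1{\sqrt n}.
\]
Finally, $n=\langle\ell_I,Ge_I\rangle\le\langle\ell_I,G\ell_I\rangle^{1/2}\,\CC(I)^{1/2}$. Taking expectations and using \eqref{eq.Gk}, we get $n^2\le c_n\,\E\langle\ell_I,G\ell_I\rangle\lesssim nc_n$. So $\gamma>0$.
\end{proof}

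\section{Scheme of proof of Theorem A}\label{sec.scheme}

Write $Y_n:=Y([0,n])=\sum_{0\le i<j\le n}G(S_j-S_i)$. The proof has two independent parts.

\begin{proposition}\label{prop.comp}
For $d=5$, one has $\var\big(\cp(\RR_n)+2\gamma^2Y_n\big)=\OO(n)$.
\end{proposition}

\begin{proposition}\label{prop.var}
For $d=5$, one has $\var(Y_n)\sim\kappa\,n\log n$, with $\kappa:=(48\pi^4\det\Gamma)^{-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop.comp} and the triangle inequality in $L^2$,
\[
\sqrt{\var(\cp(\RR_n))}=2\gamma^2\sqrt{\var(Y_n)}+\OO(\sqrt n).
\]
Proposition \ref{prop.var} then gives the result with $\sigma^2=4\gamma^4\kappa$, which is positive by Lemma \ref{lem.apriori}.
\end{proof}

\section{Proof of Proposition \ref{prop.comp}}\label{sec.comp}

We first show that, after smoothing, the equilibrium measure of the range is close to $\gamma$ times the occupation measure. This holds in every dimension $d\ge5$.

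\begin{lemma}\label{lem.average}
If $2\le m\le n$ and $|I|\le n$, then
\[
\E\,\big|G_{m^2}(e_I-\gamma\ell_I)\big|_\infty\lesssim n\,m^{3/2-d}\log m.
\]
\end{lemma}

\begin{proof}
Partition $I$ into at most $2n/m$ intervals $K$, each of size at most $m$, and write
\[
e_I-\gamma\ell_I=\sum_K(e_K-\gamma\ell_K)-\Big(\sum_Ke_K-e_I\Big).
\]
The measure $\sum_Ke_K-e_I$ is nonnegative, by the monotonicity of escape probabilities. By Lemma \ref{lem.apriori}, its expected mass is
\[
\sum_K\E\,\CC(K)-\E\,\CC(I)\le\sum_K\big(\E\,\CC(K)-\gamma|K|\big)\lesssim\frac nm\sqrt m.
\]
By \eqref{eq.smooth}, its contribution is therefore $\lesssim nm^{3/2-d}$.

Now fix $K$ and let $a:=\min K$. The signed measure $e_K-\gamma\ell_K$ has total mass $\CC(K)-\gamma|K|$, and its absolute value is at most $\ell_K$. Moving all its mass to $S_a$ and using \eqref{eq.smooth}, we get
\[
\big|G_{m^2}(e_K-\gamma\ell_K)\big|_\infty\lesssim m^{2-d}\,\big|\CC(K)-\gamma|K|\big|+m^{1-d}\sum_{i\in K}|S_i-S_a|.
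\]
By Lemma \ref{lem.apriori} and $\E|S_i-S_a|\lesssim\sqrt m$, the right side has mean $\lesssim m^{5/2-d}\log m$. Summing over $K$ ends the proof.
\end{proof}

The next lemma is the cancellation of cross terms announced in the introduction.

\begin{lemma}\label{lem.cancel}
Let $d=5$. If $I,J$ are adjacent and $|I|,|J|\le n$, then
\[
\|\chi(I,J)-2\gamma^2Q(I,J)\|_2\lesssim n^{0.49}.
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $m:=\lceil n^{4/9}\rceil$. We compare $\langle e_I,Ge_J'\rangle$ with $\gamma^2Q(I,J)=\gamma^2\langle\ell_I,G\ell_J\rangle$, treating the two parts of $G=g_m+G_{m^2}$ separately.

For the local part, both $\langle e_I,g_me_J'\rangle$ and $\gamma^2\langle\ell_I,g_m\ell_J\rangle$ lie between $0$ and $\langle\ell_I,g_m\ell_J\rangle$. At most $t$ pairs $(i,j)\in I\times J$ satisfy $j-i=t$. So by \eqref{eq.pk},
\[
\E\langle\ell_I,g_m\ell_J\rangle\le\sum_{k<m^2}\sum_{t\ge1}t\,p_{k+t}(0)\lesssim\sum_{k<m^2}(1+k)^{-1/2}\lesssim m.
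\]
For the smooth part, the difference $\langle e_I,G_{m^2}e_J'\rangle-\gamma^2\langle\ell_I,G_{m^2}\ell_J\rangle$ equals
\[
\langle e_I,G_{m^2}(e_J'-e_J)\rangle+\langle e_I,G_{m^2}(e_J-\gamma\ell_J)\rangle+\gamma\langle\ell_J,G_{m^2}(e_I-\gamma\ell_I)\rangle.
\]
The measures $e_I$ and $\ell_J$ have mass at most $n$. By Lemma \ref{lem.cross} and \eqref{eq.smooth}, the first term is $\lesssim nm^{-3}Q(I,J)$ in absolute value, and $\E Q(I,J)\lesssim\sqrt n$ by Lemma \ref{lem.Q}. By Lemma \ref{lem.average}, the other two terms have $L^1$ norm $\lesssim n^2m^{-7/2}\log m$.

The same bounds hold for $\langle e_J,Ge_I'\rangle$. By Lemma \ref{lem.cross}, the variable $Z:=\chi(I,J)-2\gamma^2Q(I,J)$ therefore satisfies
\[
\|Z\|_1\lesssim m+n^{3/2}m^{-3}+n^2m^{-7/2}\log m\lesssim n^{4/9}\log n.
\]
Also $\|Z\|_4\lesssim\sqrt n$, by Lemmas \ref{lem.cross} and \ref{lem.Q}. H\"older's inequality gives
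\[
\|Z\|_2\le\|Z\|_1^{1/3}\|Z\|_4^{2/3}\lesssim n^{13/27}(\log n)^{1/3}\lesssim n^{0.49}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.comp}]
For $F:=\CC+2\gamma^2Y$ and adjacent $I,J$, one has
\[
F(I)+F(J)-F(I\cup J)=\chi(I,J)-2\gamma^2Q(I,J).
\]
By Lemma \ref{lem.cancel}, we can apply Lemma \ref{lem.dyadic} with $p=2$ and $\alpha=0.49$.
\end{proof}

\section{Proof of Proposition \ref{prop.var}}\label{sec.var}

\underline{Step 1: orthogonal decomposition.}
Let $E_l$ be the operator that integrates out $X_l$, and let $\Delta_l:=\mathrm{Id}-E_l$. These are commuting orthogonal projections on $L^2$, with $E_l\Delta_l=0$. Expand $\mathrm{Id}=\prod_{l=1}^n(E_l+\Delta_l)$, and group the terms according to the first index $a$ and the last index $b$ at which $\Delta$ is chosen. This gives
\begin{equation}\label{eq.orth}
\var(Y_n)=\sum_{1\le a\le b\le n}\E\,Y_{a,b}^2,\qquad\text{where}\quad Y_{a,b}:=\Big(\prod_{l\in[1,n]\setminus[a,b]}E_l\Big)\Delta_a\Delta_b\,Y_n.
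\end{equation}
To compute $Y_{a,b}$, write
\[
G(S_j-S_i)=\int_\T\prod_{i<l\le j}e^{\ii\theta\cdot X_l}\,\frac{d\theta}{1-\phi(\theta)}.
\]
This term is annihilated by $\Delta_a\Delta_b$ unless $i<a$ and $j\ge b$. In that case, the operators $E_l$ replace the factors with $l\notin[a,b]$ by $\phi^{a-1-i}\phi^{j-b}$. Summing the geometric series in $i$ and $j$, we find
\begin{equation}\label{eq.Yab}
Y_{a,b}=\int_\T\Delta_a\Delta_b\Big(\prod_{l=a}^be^{\ii\theta\cdot X_l}\Big)u(\theta)\,d\theta,\qquad u:=\frac{(1-\phi^a)(1-\phi^{n-b+1})}{(1-\phi)^3}.
\end{equation}
The function $u$ is even, and $0\le u\le4(1-\phi)^{-3}\lesssim|\theta|^{-6}$ on $\T$, uniformly in $a,b,n$.

If $a=b$, then $Y_{a,a}=-\Delta_a\int_\T(1-\cos(\theta\cdot X_a))\,u(\theta)\,d\theta$. By scaling, $\int_{\R^5}(1-\cos(\theta\cdot x))|\theta|^{-6}d\theta$ is a finite multiple of $|x|$. So $\E Y_{a,a}^2\lesssim\E|X_1|^2$, and the diagonal terms contribute $\OO(n)$ to \eqref{eq.orth}.

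If $k:=b-a\ge1$, we square \eqref{eq.Yab} and use the independence of the steps:
\begin{equation}\label{eq.vab}
\E\,Y_{a,b}^2=\int_\T\int_\T w(\theta,\eta)^2\,\phi(\theta+\eta)^{k-1}u(\theta)u(\eta)\,d\theta\,d\eta,
\end{equation}
where
\[
w(\theta,\eta):=\E\big[(e^{\ii\theta\cdot X_1}-\phi(\theta))(e^{\ii\eta\cdot X_1}-\phi(\eta))\big]=\phi(\theta+\eta)-\phi(\theta)\phi(\eta).
\]

\medskip
\underline{Step 2: asymptotics of one term.}
We claim that, for some constant $\kappa_0\in(0,\infty)$,
\begin{equation}\label{eq.claim}
k\,\E Y_{a,b}^2\lesssim1,\qquad\text{and}\qquad k\,\E Y_{a,b}^2\to\kappa_0\quad\text{as}\quad\min\Big(k,\frac ak,\frac{n-b}k\Big)\to\infty.
\end{equation}
By periodicity we may use $\theta$ and $\xi:=\theta+\eta$ as variables in $\T$. Cauchy--Schwarz gives $w^2\le(1-\phi(\theta)^2)(1-\phi(\eta)^2)$. So the integrand in \eqref{eq.vab} is bounded in absolute value by
\begin{equation}\label{eq.dom}
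\frac{64\,|\phi(\xi)|^{k-1}}{(1-\phi(\theta))^2\,(1-\phi(\xi-\theta))^2}.
\end{equation}
Fix $c,\delta\in(0,1)$ such that $0\le\phi(\xi)\le e^{-c|\xi|^2}$ for $|\xi|\le\delta$.

When $|\xi|>\delta$, at least one of $\theta$ and $\xi-\theta$ is at distance at least $\delta/2$ from $2\pi\Z^5$. Since $(1-\phi)^{-2}$ is integrable on $\T$, the integral of \eqref{eq.dom} in $\theta$ is then $\lesssim|\phi(\xi)|^{k-1}$. By \eqref{eq.pk}, this region contributes $\OO(k^{-5/2})$.

In the region $|\xi|\le\delta$, replace $(\theta,\xi)$ by $(\theta,\xi)/\sqrt k$, and multiply the integral by $k$. By \eqref{eq.phi} and \eqref{eq.dom}, the new integrand is $\lesssim|\theta|^{-4}|\xi-\theta|^{-4}e^{-c|\xi|^2}$. This is integrable on $\R^5\times\R^5$, because its integral in $\theta$ is a finite multiple of $|\xi|^{-3}e^{-c|\xi|^2}$. The first part of \eqref{eq.claim} follows.

In the limit considered in \eqref{eq.claim}, we have by \eqref{eq.phi}, for fixed nonzero $\theta$ and $\eta$,
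\[
k\,w\Big(\frac\theta{\sqrt k},\frac\eta{\sqrt k}\Big)\to-\theta\cdot\Gamma\eta,\qquad
k^{-3}u\Big(\frac\theta{\sqrt k}\Big)\to\frac8{(\theta\cdot\Gamma\theta)^3},\qquad
\phi\Big(\frac\xi{\sqrt k}\Big)^{k-1}\to e^{-\xi\cdot\Gamma\xi/2}.
\]
Dominated convergence and the linear change of variables $\Gamma^{1/2}$ give the second part of \eqref{eq.claim}, with
\[
\kappa_0=\frac{64\,\Lambda}{(2\pi)^{10}\det\Gamma},\qquad
\Lambda:=\int_{\R^5}\int_{\R^5}\frac{(\theta\cdot\eta)^2}{|\theta|^6|\eta|^6}\,e^{-|\theta+\eta|^2/2}\,d\theta\,d\eta\in(0,\infty).
\]

\medskip
\underline{Step 3: summation.}
Call a pair $a<b$ \emph{good} if $\log n\le b-a\le n/\log n$ and $\min(a,n-b)\ge n/\sqrt{\log n}$. By \eqref{eq.claim}, $(b-a)\,\E Y_{a,b}^2\to\kappa_0$ uniformly over good pairs as $n\to\infty$. The sum of $1/(b-a)$ over all pairs is equivalent to $n\log n$, while its sum over the pairs that are not good is $\OO(n\log\log n+n\sqrt{\log n})$. So \eqref{eq.orth} and \eqref{eq.claim} give $\var(Y_n)\sim\kappa_0\,n\log n$.

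\medskip
\underline{Step 4: the constant.}
This step is needed only for the value of $\sigma$. Insert $|\theta|^{-6}=\frac1{16}\int_0^\infty s^2e^{-s|\theta|^2/2}ds$ in $\Lambda$, and the same formula for $\eta$ with a variable $t$. Put $D:=s+t+st$. The resulting Gaussian weight has total mass $(2\pi)^5D^{-5/2}$. After normalization, the five pairs $(\theta_l,\eta_l)$ are independent, with variances $(1+t)/D$ and $(1+s)/D$ and covariance $-1/D$. Hence $(\theta\cdot\eta)^2$ has mean $(5(1+s)(1+t)+30)/D^2=5/D+35/D^2$. The integrals in $t$ and then in $s$ are Beta integrals:
\[
\Lambda=\frac{\pi^5}8\int_0^\infty\!\!\int_0^\infty s^2t^2\Big(\frac5{D^{7/2}}+\frac{35}{D^{9/2}}\Big)dt\,ds
=\frac{\pi^5}8\cdot\frac{16}3\int_0^\infty\frac{s^{3/2}+s^{1/2}}{(1+s)^3}\,ds=\frac{\pi^6}3.
\]
Thus $\kappa_0=(48\pi^4\det\Gamma)^{-1}=\kappa$. \qed

\section{Proof of Theorem B}\label{sec.B}

Take $I=[0,n]$ and $r:=\lfloor3\log_2\log n\rfloor$, so that $2^r\asymp(\log n)^3$. By Lemmas \ref{lem.cross} and \ref{lem.Q}, the bound \eqref{eq.dyadic} holds for $F=\CC$ with $p=2$ and $\alpha=\frac12$. Together with the estimate of the mean in Lemma \ref{lem.apriori}, it gives
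\[
\Big\|\cp(\RR_n)-\gamma n-\sum_{K\in\DD_r}\overline{\CC(K)}\Big\|_2\lesssim r\sqrt n=o\big(\sqrt{n\log n}\big).
\]
The variables $\overline{\CC(K)}$, $K\in\DD_r$, are independent and centered, and $\log|K|\sim\log n$ uniformly. By Theorem A and Lemma \ref{lem.apriori},
\[
\sum_{K\in\DD_r}\E\,\overline{\CC(K)}^{\,2}\sim\sigma^2n\log n,\qquad
\sum_{K\in\DD_r}\E\,\overline{\CC(K)}^{\,4}\lesssim2^{-r}n^2(\log n)^4=o\big((n\log n)^2\big).
\]
This is Lyapunov's condition, and the central limit theorem for triangular arrays concludes the proof. \qed

\section{Proof of Theorem C}\label{sec.C}

Here we use one outside result, due to Uchiyama \cite{Uch98}: if $d\ge5$ and $\E|X_1|^d<\infty$, then $G(x)\sim c_d\,\JJ(x)^{2-d}$ as $|x|\to\infty$, for some $c_d>0$. By a Riemann sum approximation, and rotational invariance in the coordinates $\Gamma^{-1/2}x$, it implies $(G*G)(x)\sim c_d'\,\JJ(x)^{4-d}$ with $c_d'>0$.

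Let $e:=e_{\RR_\infty}$ and $\ell:=\sum_{i\ge0}\delta_{S_i}$. Since $\E\,G\ell(x)=(G*G)(x)<\infty$, an independent walk started at $x$ almost surely visits $\RR_\infty$ finitely often. By \eqref{eq.last}, the intersection probability equals $\E\,Ge(x)$. So it suffices to prove that $\E|G(e-\gamma\ell)(x)|=o(|x|^{4-d})$.

Fix $\epsilon\in(0,1)$, and set $m:=\lceil\epsilon|x|\rceil$, $n:=\lceil|x|^2/\epsilon^2\rceil$, $I:=[0,n]$ and $\ell':=\ell-\ell_I$. The measure $\nu:=e_I-e\1_{\RR_n}$ is nonnegative. For $y\in\RR_n$, its value $\nu(y)$ is at most the probability that a walk from $y$ visits $\{S_j:j>n\}$. Hence its mass is at most $\sum_{0\le i\le n<j}G(S_j-S_i)$, which has mean $\lesssim\sqrt n$ by \eqref{eq.Gk}. Moreover
\[
e-\gamma\ell=(e_I-\gamma\ell_I)-\nu+\big(e\1_{\RR_n^c}-\gamma\ell'\big),
\]
where the left side is bounded in absolute value by $\ell$, and the last term by $\ell'$. Using $G=g_m+G_{m^2}$, we obtain
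\[
|G(e-\gamma\ell)(x)|\le g_m\ell(x)+G\ell'(x)+G_{m^2}\nu(x)+\big|G_{m^2}(e_I-\gamma\ell_I)\big|_\infty.
\]
For $|x|$ large, the first two terms have means
\[
\sum_{k<m^2}G_k(x)\le m^2G(x)\lesssim\epsilon^2|x|^{4-d},\qquad\sum_{j>n}G_j(x)\lesssim n^{2-d/2}\le\epsilon^{d-4}|x|^{4-d}.
\]
By \eqref{eq.smooth} and Lemma \ref{lem.average}, the last two have means $\lesssim m^{2-d}\sqrt n$ and $\lesssim nm^{3/2-d}\log m$. Both are $o(|x|^{4-d})$ for fixed $\epsilon$. Letting $|x|\to\infty$ and then $\epsilon\to0$ completes the proof. \qed

\end{document}
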